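\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}

\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\EE{\mathbb E}
\def\cT{\mathcal T}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{image}

\title{The Oracle Complexity of Packing and Covering Semidefinite Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing and covering semidefinite programs (SDPs) often have so many constraints that these can be reached only through an oracle. For matrices of order $n$, Elbassioni and Makino showed that $O(n\log\psi+n/\epsilon^2)$ calls to an approximate oracle yield a sparse $\epsilon$-optimal primal-dual pair, where $\psi$ is a condition number. We determine the optimal number of calls of deterministic algorithms in this model, up to a constant factor, for all $n$ and all $\epsilon$ below an absolute constant. It is $\Theta\big(n^2\log(1+\frac1{n\epsilon^2})\big)$ when the primal is a covering problem, and $\Theta\big(n^2\log(1+\frac1{n\epsilon^2})+n\log^*n\big)$ when it is a packing problem. Thus the condition number can be removed, but an iterated logarithm remains. The first term is necessary even for randomized algorithms with an exact oracle. The dual solutions we find have support size $O(\min\{n/\epsilon^2,n^2\})$, which is also optimal.
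\end{abstract}

\section{Introduction}

\subsection{Packing and Covering SDPs}

Let $\SS^n$ be the space of real symmetric matrices of order $n\ge2$, with inner product $A\bullet B:=\Tr(AB)$, and let $\SS^n_+$ be its positive semidefinite cone. We write $\|A\|$ for the operator norm, $\one$ for the all-ones vector and $\one_i$ for the $i$th unit vector. Given non-zero $C,A_1,\ldots,A_m\in\SS^n_+$, put $F(y):=\sum_iy_iA_i$. Following \cite{EM18}, we study the primal-dual pair of {\it type I},
\begin{align}
z^*&=\max\{C\bullet X:~A_i\bullet X\le1~\forall i\in[m],~X\succeq0\}\tag{\textsc{Packing}-I}\\
&=\min\{\one^Ty:~F(y)\succeq C,~y\ge0\},\tag{\textsc{Covering}-I}
\end{align}
and the pair of {\it type II},
\begin{align}
z^*&=\min\{C\bullet X:~A_i\bullet X\ge1~\forall i\in[m],~X\succeq0\}\tag{\textsc{Covering}-II}\\
&=\max\{\one^Ty:~F(y)\preceq C,~y\ge0\}.\tag{\textsc{Packing}-II}
\end{align}
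The number $m$ may be arbitrarily large. An algorithm is given $C$, and it learns about the constraints only from an {\it $\eta$-approximate oracle}:
\begin{description}
\item[Max$(Y)$ for type I (resp., Min$(Y)$ for type II):] On input $Y\in\SS^n_+$, return an index $i$ and the matrix $A_i$ such that $(1+\eta)A_i\bullet Y\ge\max_jA_j\bullet Y$ (resp., $A_i\bullet Y\le(1+\eta)\min_jA_j\bullet Y$).
\end{description}
The oracle is {\it exact} if $\eta=0$. A feasible solution is {\it $\epsilon$-optimal} if its value is within $\epsilon z^*$ of $z^*$. A feasible pair $(X,y)$ is $\epsilon$-optimal if its two values differ by at most $\epsilon z^*$; this agrees with the definition in \cite{EM18} up to a constant factor in $\epsilon$. The pair is {\it $k$-sparse} if $|\supp(y)|\le k$. All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

\subsection{A Common Form for the Two Types}

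Our only assumption is the following.
\begin{itemize}
\item[{\bf (A)}] For type I, $\sum_iA_i\succ0$. For type II, $C\succ0$.
\end{itemize}
It holds for every instance with finite optimum in the {\it normalized} form $C=I$, to which the problems are reduced in \cite{EM18}. Under (A) both programs of a pair are strictly feasible, so their optima are equal, positive and attained. For invertible $U$, the {\it congruence} $(C,A_i,X)\mapsto(U^TCU,U^TA_iU,U^{-1}XU^{-T})$ preserves the problems and the oracles.

Put $\sigma:=1$ for type I and $\sigma:=-1$ for type II, and let $S(y):=\sigma(F(y)-C)$. Then $X\succeq0$ is feasible if $\sigma(1-A_i\bullet X)\ge0$ for all $i$, and $y\ge0$ is feasible if $S(y)\succeq0$. Every feasible pair satisfies
\begin{equation}\label{weak}
\gap(X,y):=\sigma(\one^Ty-C\bullet X)\ge S(y)\bullet X\ge0.
\end{equation}

\subsection{Main Result and Related Work}

Elbassioni and Makino \cite{EM18} (see also the journal version with Najy \cite{EMN22}) extended the logarithmic-potential method of \cite{GKPV01} to both types. Their algorithm tolerates an $\epsilon$-approximate oracle and finds an $O(\epsilon)$-optimal pair with $O(n\log\psi+n/\epsilon^2)$ calls and the same sparsity. The condition number $\psi$ can be exponential in the bit length of the input. For type I, their algorithm must also be handed constraints whose sum is positive definite.

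It is natural to expect that $O(n/\epsilon^2)$ calls always suffice. This turns out to be almost, but not exactly, true. Let $\log^*n$ be the number of applications of $\ln$ that bring $n$ to at most $1$, and let
\[
Q(n,\epsilon):=n^2\ln\Big(1+\frac1{n\epsilon^2}\Big)=
\begin{cases}
\Theta(n/\epsilon^2)&\text{if }\epsilon\ge n^{-1/2},\\
\Theta\big(n^2\log\frac{2}{\epsilon\sqrt n}\big)&\text{if }\epsilon\le n^{-1/2}.
\end{cases}
\]

\begin{theorem}\label{main}
There are constants $c_0,\epsilon_0>0$ such that the following holds for all $n\ge2$ and $\epsilon\in(0,\epsilon_0]$. The least worst-case number of calls to a $c_0\epsilon$-approximate oracle with which a deterministic algorithm can find an $\epsilon$-optimal pair is
\[
\Theta\big(Q(n,\epsilon)+n\log^*n\big)\quad\text{for type I},\qquad\Theta\big(Q(n,\epsilon)\big)\quad\text{for type II}.
\]
The upper bounds are attained with $O(\min\{n/\epsilon^2,n^2\})$-sparse pairs, and this sparsity is optimal. The lower bound $\Omega(Q(n,\epsilon))$ also holds for randomized algorithms with an exact oracle.
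\end{theorem}

The upper bounds are Theorems~\ref{thm:low} and~\ref{thm:high}, and the lower bounds are Theorems~\ref{thm:supp}, \ref{thm:rand} and~\ref{thm:star}. Both lower bounds on the number of calls hold even if only $X$ is required, so they are not caused by the size of the dual solution. Table~\ref{t1} compares the algorithms.

We leave two points open. First, we do not know whether an exact oracle or randomization can remove the term $n\log^*n$. This term matters only for type I with $\epsilon>(\log^*n)^{-1/2}$. Second, for the algorithm of Theorem~\ref{thm:high} we bound the number of calls but not the running time.

\begin{table}[ht]
\centering\small
\caption{Oracle-based algorithms. Here $\omega>2$ is any feasible exponent of matrix multiplication, and $\psi,\kappa$ are condition numbers.}\label{t1}
\smallskip
\begin{tabular}{|l|l|l|l|l|}
\hline
Paper&Type&\# Oracle calls&Sparsity&Operations per call\\\hline\hline
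\cite{EM18}&I&$O(n\log\psi+n/\epsilon^2)$&as the calls&$\tilde O(n^\omega+n^2/\sqrt\epsilon)$\\
&II&$O(n\log(n/\epsilon)+n/\epsilon^2)$&&(randomized)\\\hline
\cite{V96,LSW15}&I, II&$O(n^2\log(n\kappa/\epsilon))$&$O(n^2)$&polynomial\\\hline
Theorem~\ref{thm:low}&I&$O(n\log^*n+n/\epsilon^2)$&$O(n/\epsilon^2)$&$O(n^\omega)$\\
&II&$O(n/\epsilon^2)$&&(deterministic)\\\hline
Theorem~\ref{thm:high}&I, II&$O\big(n^2\log\frac1{\epsilon\sqrt n}\big)$ for $\epsilon<\frac1{2\sqrt n}$&$O(n^2)$&not bounded here\\\hline
\end{tabular}
\end{table}

A known dual solution can be made $O(n/\epsilon^2)$-sparse by spectral sparsification \cite{BSS14,SHS16}, but this does not reduce the number of calls needed to find it. For type II, the upper barrier of those papers gives another route to $O(n/\epsilon^2)$ calls, so we claim little novelty for that case. The closest relative of type I is the problem of the minimum-volume enclosing ellipsoid. There, Frank--Wolfe steps \cite{K96} from the starting point of Kumar and Y{\i}ld{\i}r{\i}m \cite{KY05} reach constant accuracy in $O(n\log\log n)$ iterations \cite{T16}. Our rounding procedure repeats a higher-rank version of that initialization and needs $O(n\log^*n)$ calls.

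For packing and covering {\it linear} programs, Klein and Young \cite{KY15} proved lower bounds with the same kind of oracle, and Diakonikolas and Kornowski \cite{DK26} recently gave nearly tight bounds with a matrix-vector oracle. Parallel algorithms for positive SDPs, such as \cite{ALO16}, use fewer iterations but read all $m$ constraints in each. The classical ideas in our proofs are credited where they are used, and the results we quote are stated in Appendix~\ref{tools}. Section~\ref{app} gives two applications.

\section{A Logarithmic Potential Algorithm}

In this section $\epsilon\in(0,\frac12]$ and the oracle is $\epsilon$-approximate.

\subsection{Rounding Algorithm for Type I}

The dependence on $\psi$ in \cite{EM18} comes from the starting point. We measure a starting point $w$ by
\[
\gamma(w):=\frac{\Lambda-\ln\det F(w)}n,\qquad\text{where }\Lambda:=\max\{\ln\det F(w'):~w'\ge0,~\one^Tw'\le2n\}.
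\]
This quantity is invariant under congruence. Our first goal is a $w$ with $\one^Tw\le2n$ and $\gamma(w)=O(1)$.

\paragraph{High-level Idea of the Algorithm.}
A matrix $B\succ0$ fixes a Euclidean structure. Algorithm~\ref{round} queries the projection onto a subspace, and it deletes a direction from the subspace once the answers cover that direction. The directions are deleted at various scales, and $\gamma(w)$ is bounded in terms of the {\it entropy} of these scales. If $B$ comes from the previous round, then most scales lie in a short range. Each round therefore replaces $\gamma$ by roughly $\ln\gamma$.

\begin{algorithm}[H]
$P\gets B^{-1}$; $R\gets0$; $w\gets0$\\
\While{$P\ne0$}{
$i\gets\text{Max}(P)$; $w\gets w+\one_i$; $R\gets R+A_i/(A_i\bullet P)$\\
\While{some non-zero $v\in\im(P)$ has $v^TRv\ge v^TBv$}{\label{search}
$u\gets Rv/\sqrt{v^TRv}$; $R\gets R-uu^T$; $P\gets P-Puu^TP/(u^TPu)$ /* Deletion */
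}}
\Return $w$
\caption{\textsc{Round}$(B)$}\label{round}
\end{algorithm}

\subsection{Analysis}

The algorithm commutes with congruences, so we take $B=I$. Then $P$ is always an orthogonal projection, and $A_i\bullet P>0$ by (A). The Cauchy--Schwarz inequality gives $uu^T\preceq R$, so $R$ stays positive semidefinite. In a deletion we have $\|Pu\|\ge u^Tv/\|v\|\ge1$, and $P$ is replaced by $P-qq^T$ with $q:=Pu/\|Pu\|$.

\begin{claim}\label{r1}
Algorithm~\ref{round} makes at most $2n$ oracle calls.
\end{claim}
\begin{proof}
Just before a call, $R\preceq I$ on $\im(P)$. The call adds a matrix of trace $1$ on $\im(P)$, so $R\preceq2I$ on $\im(P)$ at all times. A call increases $P\bullet R$ by $1$. Since $(P-qq^T)u=0$, a deletion decreases $P\bullet R$ by $q^TRq\le2$. After $k$ calls and $j$ deletions we thus have $k-2j\le P\bullet R\le2(n-j)$.
\end{proof}

Let $u_j,q_j$ be the vectors of the $j$th deletion, and suppose that it follows call number $t(j)$. The $q_j$ form an orthonormal basis. Let $h_t$ be the value $A_i\bullet P$ in call $t$, and put $\bar h_t:=\min_{s\le t}h_s$ and $\lambda_j:=\bar h_{t(j)}$. Every query up to call $t(j)$ dominates $\sum_{l\ge j}q_lq_l^T$. Hence
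\begin{equation}\label{tail}
\sum_{l\ge j}q_l^TA_iq_l\le2\lambda_j\qquad\text{for all }i\in[m],~j\in[n].
\end{equation}

\begin{claim}\label{r2}
The output satisfies $\det F(w)\ge\prod_j\lambda_j$.
\end{claim}
\begin{proof}
Let $i_t$ be the $t$th answer, and let $R_t\succeq0$ be the matrix $R$ at the end of iteration $t$. Put $\bar h_{t+1}:=0$ for the last $t$. Summation by parts gives
\[
0\preceq\sum_t(\bar h_t-\bar h_{t+1})R_t=\sum_t\frac{\bar h_t}{h_t}A_{i_t}-\sum_j\lambda_ju_ju_j^T\preceq F(w)-\sum_j\lambda_ju_ju_j^T.
\]
Each $u_j$ lies in the span of $q_1,\ldots,q_j$, and $q_j^Tu_j\ge1$. So $|\det(u_1,\ldots,u_n)|\ge1$.
\end{proof}

\begin{claim}\label{r3}
The output satisfies $\gamma(w)\le3+\ln n$. If $B=F(w_0)$ with $w_0\ge0$ and $\one^Tw_0\le2n$, then also $\gamma(w)\le5+\ln(\gamma(w_0)+7)$.
\end{claim}
\begin{proof}
For an integer $k$, let $J_k:=\{j:\lceil\ln\lambda_j\rceil=k\}$ and $p_k:=|J_k|/n$. Put $H:=\sum_kp_k\ln(1/p_k)$. If $w'\ge0$ and $\one^Tw'\le2n$, then \eqref{tail} gives $\sum_{l\in J_k}q_l^TF(w')q_l\le4ne^k$. By Hadamard's inequality and the inequality of arithmetic and geometric means,
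\[
\ln\det F(w')\le\sum_k|J_k|\ln\frac{4ne^k}{|J_k|}\le\sum_j\ln\lambda_j+n\ln(4e)+nH.
\]
With Claim~\ref{r2} this gives $\gamma(w)\le\ln(4e)+H$. The first bound follows from $H\le\ln n$.

Now let $I=B=F(w_0)$. Then $\sum_j\ln\lambda_j\le\Lambda=n\gamma(w_0)$ by Claims~\ref{r1} and~\ref{r2}. Summing \eqref{tail} with the weights $w_0$ gives $\lambda_j\ge(n-j+1)/(4n)$, so the negative terms $\ln\lambda_j$ add up to at least $-n\ln(4e)$. Therefore
\[
\sum_kp_k|k|\le1+\gamma(w_0)+2\ln(4e)\le a:=\gamma(w_0)+6.
\]
Compare $p$ with the distribution proportional to $e^{-|k|/a}$. Since relative entropy is nonnegative, $H\le1+\ln\sum_ke^{-|k|/a}\le1+\ln(1+2a)$. The second bound follows.
\end{proof}

\begin{lemma}\label{lem:round}
With at most $2n\log^*n$ calls we can find $w\ge0$ with $|\supp(w)|\le\one^Tw\le2n$ and $\gamma(w)\le10$.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{round} $\log^*n$ times, first with $B=I$ and then with $B=F(w)$ for the preceding output $w$. The first round gives $\gamma\le9+\ln n$. If $\gamma\le9+x$ with $x\ge1$, then the next round gives $\gamma\le5+\ln(17x)\le9+\ln x$.
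\end{proof}

\subsection{Algorithm for Both Types}

\paragraph{High-level Idea of the Algorithm.}
For $\mu>0$, consider the concave potential
\[
\Phi_\mu(y):=\ln\det S(y)-\sigma\,\one^Ty/\mu,
\]
and let $\Phi_\mu^*$ be its supremum over all $y\ge0$ with $S(y)\succ0$. As in \cite{GKPV01,EM18}, the inverse of the slack matrix is the primal candidate, and the accuracy doubles from phase to phase. Algorithm~\ref{center} increases $\Phi_\mu$ either by shrinking $y$ or by adding weight to the answer of the oracle.

We call $(y,\mu)$ a {\it warm start} if $y\ge0$, $S(y)\succ0$, $n\mu=\Theta(z^*)$ and $\Phi^*_\mu-\Phi_\mu(y)=O(n)$. Claims~\ref{warmI} and~\ref{warmII} show how to compute one.

\begin{algorithm}[H]
\While{true}{
$X\gets\mu S(y)^{-1}$\\
\eIf{$y\ne0$ and $\big(F(y)\bullet X/\one^Ty\big)^{-\sigma}>1+\eps$}{$d\gets y/\one^Ty$ /* Shrinking step */}{
$i\gets$ the answer of the oracle to $X$\\
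\lIf{$(A_i\bullet X)^\sigma\le1+\eps$}{\Return $\big((1+\eps)^{-2\sigma}X,\,y\big)$}
$d\gets\one_i$ /* Adding step */}
$a\gets F(d)\bullet X$; $y\gets\max\{0,\,y+\sigma\mu(1-1/a)d\}$ /* Componentwise maximum */
}
\caption{\textsc{Center}$(y,\mu,\eps)$, for $\epsilon\le\eps\le\frac12$}\label{center}
\end{algorithm}

\begin{algorithm}[H]
compute a warm start $(y,\mu)$; $\eps\gets\frac12$; $(\hat X,y)\gets\textsc{Center}(y,\mu,\eps)$\\
\While{$\eps\ge2\epsilon$}{
$\eps\gets\eps/2$; $\mu\gets\mu/2$; $(\hat X,y)\gets\textsc{Center}(y,\mu,\eps)$}
\Return $(\hat X,y)$
\caption{Logarithmic-potential algorithm for both types}\label{mainalg}
\end{algorithm}

\subsection{Analysis}

\subsubsection{Some Preliminaries}

\begin{claim}\label{det}
Let $S\succ0$, $A\succeq0$ and $\tau\in\RR$ satisfy $1+\tau A\bullet S^{-1}>0$. Then $S+\tau A\succ0$ and $\det(S+\tau A)\ge(1+\tau A\bullet S^{-1})\det S$.
\end{claim}
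\begin{proof}
The eigenvalues $x_j$ of $\tau S^{-1/2}AS^{-1/2}$ have a common sign, and their sum exceeds $-1$. Hence every $x_j$ exceeds $-1$, and $\prod_j(1+x_j)\ge1+\sum_jx_j$.
\end{proof}

\begin{claim}\label{step}
Algorithm~\ref{center} keeps $S(y)\succ0$ and never decreases $\Phi_\mu(y)$. Any two consecutive steps increase $\Phi_\mu(y)$ by at least $\eps^2/5$.
\end{claim}
\begin{proof}
Let $y':=y+\sigma\mu(1-1/a)d$, so that $S(y')=S(y)+\mu(1-1/a)F(d)$. Claim~\ref{det} gives $S(y')\succ0$ and
\[
\Phi_\mu(y')-\Phi_\mu(y)\ge\ln a+1/a-1\ge\eps^2/5,
\]
because $a\notin[\frac1{1+\eps},1+\eps]$. The new iterate is $y'$ unless a shrinking step makes $y'$ a negative multiple of $y$. In that case the new iterate is $0$, which lies between $y$ and $y'$. So $S(0)\succ0$, and the potential does not decrease, by concavity. The next step is then an adding step.
\end{proof}

\subsubsection{Primal Dual Feasibility and Approximate Optimality}

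\begin{claim}\label{feas}
The pair $(\hat X,y)$ returned by Algorithm~\ref{center} is feasible. If $z_-\le z_+$ are its two values, then
\[
z_+\le(1+\eps)^3(z_-+n\mu),\qquad\text{and hence}\qquad\gap(\hat X,y)\le5\eps z^*+4n\mu.
\]
\end{claim}
\begin{proof}
The oracle is $\eps$-approximate, so at termination $(A_j\bullet X)^\sigma\le(1+\eps)^2$ for all $j$. Thus $\hat X$ is feasible. Next, $S(y)\bullet X=n\mu$ and no shrinking step applies. For type I this gives $\one^Ty\le(1+\eps)F(y)\bullet X=(1+\eps)(C\bullet X+n\mu)$. For type II it gives $C\bullet X=F(y)\bullet X+n\mu\le(1+\eps)\one^Ty+n\mu$. Now substitute $X=(1+\eps)^{2\sigma}\hat X$ and use $z_-\le z^*$.
\end{proof}

\subsubsection{Number of Iterations}

\begin{claim}\label{halve}
The pair returned by Algorithm~\ref{center} satisfies $\Phi^*_{\mu/2}-\Phi_{\mu/2}(y)\le2\gap(\hat X,y)/\mu$.
\end{claim}
\begin{proof}
Let $Z:=2\hat X/\mu\succeq e^{-1}S(y)^{-1}$, and let $y'\ge0$ have $S(y')\succ0$. By $\ln x\le x-1$ and \eqref{weak},
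\[
\ln\det S(y')\le S(y')\bullet Z-n-\ln\det Z\le\frac{2\sigma}\mu(\one^Ty'-C\bullet\hat X)+\ln\det S(y).
\]
This rearranges to $\Phi_{\mu/2}(y')\le\Phi_{\mu/2}(y)+2\gap(\hat X,y)/\mu$.
\end{proof}

\begin{claim}\label{warmI}
For type I, a warm start with support size $O(n)$ can be found in $O(n\log^*n)$ iterations.
\end{claim}
\begin{proof}
Take $w$ from Lemma~\ref{lem:round} and set $t:=0$. In each iteration compute $X:=(F(w)-tC)^{-1}$ and $i:=\text{Max}(X)$. If $A_i\bullet X\ge2$, add $\one_i$ to $w$. Otherwise add $1/(2C\bullet X)$ to $t$. Stop after the $n$th increase of $t$, and output $\mu:=1/t$ and $y:=\mu w$.

By Claim~\ref{det}, $F(w)-tC$ stays positive definite. Its log-determinant gains at least $1$ when $w$ changes, and loses at most $1$ when $t$ changes. After $k$ changes of $w$ it is therefore at least $\Lambda-11n+k$. On the other hand, by scaling,
\begin{equation}\label{scale}
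\ln\det F(w')\le\Lambda+n\ln\frac{\one^Tw'}{2n}\le\Lambda-n+\frac{\one^Tw'}2\qquad\text{for all }w'\ge0.
\end{equation}
Since $\one^Tw\le2n+k$, we get $k\le22n$, and so $z^*\le\one^Ty\le24n\mu$. Whenever $t$ changes, $X/3$ is feasible, so $t$ grows by at least $1/(6z^*)$. Hence $n\mu\le6z^*$. Finally,
\[
\Phi_\mu(\mu w')=n\ln\mu+\ln\det(F(w')-tC)-\one^Tw'.
\]
By \eqref{scale} this is at most $n\ln\mu+\Lambda$. At $w'=w$ it is at least $n\ln\mu+\Lambda-13n$.
\end{proof}

\begin{claim}\label{warmII}
For type II, a warm start with support size $O(n)$ can be found in $O(n)$ iterations.
\end{claim}
\begin{proof}
Let $i:=\text{Min}(C^{-1})$, $\mu:=1/(A_i\bullet C^{-1})$ and $y:=0$. The solutions $\mu\one_i$ and $\frac32\mu C^{-1}$ are feasible, so $\mu\le z^*\le\frac32n\mu$. Update $y$ by $\textsc{Center}(y,\mu,\frac12)$. Stop if $\one^Ty\ge n\mu$; otherwise halve $\mu$ and repeat.

Before each halving, Claim~\ref{feas} gives $z^*\le7n\mu$. Thus $z^*\le14n\mu$ at all times, and there are $O(\log n)$ halvings. At the end we also have $n\mu\le z^*$. The potential starts at $\ln\det C$ and does not decrease when $\mu$ is halved. Moreover $\Phi^*_\mu\le\ln\det C+z^*/\mu\le\ln\det C+14n$. So the output is a warm start, and Claim~\ref{step} bounds the total number of iterations by $O(n)$.
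\end{proof}

Throughout Algorithm~\ref{mainalg} we have $n\mu=\Theta(\eps z^*)$. By Claim~\ref{feas}, each phase therefore ends with
\begin{equation}\label{endgap}
\gap(\hat X,y)=O(n\mu)=O(\eps z^*).
\end{equation}
By the warm start and Claim~\ref{halve}, each phase begins with $\Phi_\mu^*-\Phi_\mu(y)=O(n)$. By Claim~\ref{step} it takes $O(n/\eps^2)$ iterations. The sum over all phases is $O(n/\epsilon^2)$.

\subsubsection{Running Time per Iteration}

We count arithmetic operations, and write $\cT$ for the time of one oracle call. We maintain $F(y)$ and $\one^Ty$, and store $y$ as a scalar times a sparse vector. An iteration of Algorithm~\ref{center}, or of the loop in Claim~\ref{warmI}, then needs one inversion, at most one call and $O(n^2)$ further operations.

Line~\ref{search} of Algorithm~\ref{round} is executed at most $3n$ times per round. For a basis matrix $U$ of $\im(P)$, it tests whether $U^T(B-R)U\succ0$ and finds a violating vector if not. Recursing on the leading half of this matrix and then on its Schur complement does this in $O(n^\omega)$ operations. We have proved the following.

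\begin{theorem}\label{thm:low}
Algorithm~\ref{mainalg} is deterministic and outputs an $O(n/\epsilon^2)$-sparse $O(\epsilon)$-optimal pair. It performs $O(n\log^*n+n/\epsilon^2)$ iterations for type I and $O(n/\epsilon^2)$ iterations for type II. Each iteration makes at most one oracle call and takes amortized time $O(n^\omega+\cT)$.
\end{theorem}

\subsection{Algorithm for High Accuracy}

Suppose that $\delta:=\epsilon\sqrt n<\frac12$, and let $D:=n(n+1)/2$.

\paragraph{High-level Idea of the Algorithm.}
We stop Algorithm~\ref{mainalg} at accuracy $\frac1{2\sqrt n}$ and continue with the classical center-of-gravity method (see \cite{NY83}). The usual volume argument for that method pays $\log\frac1\epsilon$ per dimension. Two observations reduce this to $\log\frac1\delta$. First, we can move an optimal solution a fraction $\delta$, and not just $\epsilon$, towards the point already found. Second, only $O(D\log\frac1\delta)$ constraints are ever seen, and a random perturbation changes each of them $\sqrt n$ times less than the worst perturbation does.

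\begin{algorithm}[H]
run Algorithm~\ref{mainalg} with accuracy $\frac1{2\sqrt n}$, to get $(X_0,y_0)$ and the final value of $\mu$\\
apply a congruence that makes $X_0=I$\\
$\rho\gets n+3\gap(X_0,y_0)/\mu$; $K_0\gets\{X\succeq0:\Tr(X)\le\rho\}$\\
\For{$k=1,\ldots,T$}{
$Y_k\gets$ the centroid of $K_{k-1}$; $i_k\gets$ the answer of the oracle to $Y_k$\\
$\zeta_k\gets C\bullet Y_k/(A_{i_k}\bullet Y_k)$; $K_k\gets\{X\in K_{k-1}:\sigma(C-\zeta_kA_{i_k})\bullet X\ge0\}$}
$\hat X\gets(1+\epsilon)^{-\sigma}Y_k/(A_{i_k}\bullet Y_k)$, for a $k$ that maximizes $\sigma\zeta_k$\\
$\hat y\gets$ an optimal dual solution of the instance restricted to $\supp(y_0)\cup\{i_1,\ldots,i_T\}$\\
\Return $(\hat X,\hat y)$
\caption{High-accuracy algorithm for both types}\label{cog}
\end{algorithm}

\subsection{Analysis}

Each $K_k$ has non-empty interior, so $Y_k\succ0$. The output is feasible for the full instance. By \eqref{endgap}, $g:=\gap(X_0,y_0)=O(z^*/\sqrt n)$ and $\rho=O(n)$.

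The restricted instance satisfies (A). Let $X'$ be an optimal primal solution of it. Its value $z'=\one^T\hat y$ lies between $C\bullet X_0$ and $\one^Ty_0$. Since $I=X_0^{-1}\preceq3S(y_0)/\mu$, inequality \eqref{weak} for the restricted instance gives $\Tr(X')\le3g/\mu$. The matrix $\tilde X:=(1-\delta)X'+\delta I$ is feasible for the restricted instance, and its value $\tilde z$ satisfies
\begin{equation}\label{ztilde}
|\tilde z-z'|\le\delta g=O(\epsilon z^*).
\end{equation}

\begin{claim}\label{volume}
For a suitable $T=O(D\log\frac1\delta)$, some $k\le T$ has $\sigma(\tilde z-\zeta_k)\le\epsilon(\tilde z+\zeta_k)$.
\end{claim}
\begin{proof}
Suppose that no $k\le T$ does. Define
\[
\mathcal W:=\{W\in\SS^n:~\|W\|\le4\sqrt n,~~|M\bullet W|\le4\Tr(M)\text{ for }M=C,A_{i_1},\ldots,A_{i_T}\}.
\]
Let $X:=\tilde X+\frac{\delta^2}{4\sqrt n}W$ with $W\in\mathcal W$. Then $X\succeq0$ and $\Tr(X)\le3g/\mu+2\delta n\le\rho$. Each listed $M$ satisfies
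\[
|M\bullet(X-\tilde X)|\le\epsilon\delta\Tr(M)\le\epsilon M\bullet\tilde X.
\]
Hence $\sigma(C-\zeta_kA_{i_k})\bullet X\ge\sigma(\tilde z-\zeta_k)-\epsilon(\tilde z+\zeta_k)>0$ for every $k$. So $X\in K_T$, and each cut is a proper half-space with the centroid on its boundary.

Let $G$ be a standard Gaussian element of $\SS^n$. By Fact~\ref{f:norm}, $\|G\|\le4\sqrt n$ with probability at least $\frac12$. The variance of $M\bullet G$ is at most $\Tr(M)^2$, so each of the other conditions in $\mathcal W$ holds with probability at least $\frac{15}{16}$. The Gaussian density is at most $1$, so Fact~\ref{f:gci} gives $\vol(\mathcal W)\ge\frac12(\frac{15}{16})^{T+1}$. On the other side, Fact~\ref{f:ury} gives $\vol(K_0)^{1/D}=O(\rho\,\EE\|G\|/D)=O(n^{-1/2})$. By Fact~\ref{f:gru},
\[
\frac12\Big(\frac{15}{16}\Big)^{T+1}\Big(\frac{\delta^2}{4\sqrt n}\Big)^D\le\vol(K_T)\le\Big(1-\frac1e\Big)^T\Big(\frac{O(1)}{\sqrt n}\Big)^D.
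\]
This fails when $T$ is a large enough multiple of $D\log\frac1\delta$.
\end{proof}

Claim~\ref{volume} and \eqref{ztilde} give $\gap(\hat X,\hat y)=O(\epsilon z^*)$. By Carath\'eodory's theorem for the cone generated by the pairs $(A_i,1)$, we may take $|\supp(\hat y)|\le D+1$. The first line of the algorithm makes $O(n^2)$ calls.

\begin{theorem}\label{thm:high}
For $\epsilon<\frac1{2\sqrt n}$ and either type, Algorithm~\ref{cog} outputs an $O(n^2)$-sparse $O(\epsilon)$-optimal pair after $O\big(n^2\log\frac1{\epsilon\sqrt n}\big)$ oracle calls.
\end{theorem}

\section{Lower Bounds}

\subsection{Size of the Support}

Two-sided spectral approximation is known to need $\Omega(n/\epsilon^2)$ terms; see \cite{ST18}, and \cite{B23} for the Frobenius-norm count that ends our proof. A dual solution obeys only a one-sided inequality. We recover the other side from the symmetry of a bipartite instance.

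\begin{theorem}\label{thm:supp}
For $n\ge6$ and either type, there is an instance with $C=I$ in which, for every $\epsilon\le\frac1{20}$, each $\epsilon$-optimal dual solution has support size $\Omega(\min\{n/\epsilon^2,n^2\})$.
\end{theorem}
\begin{proof}
Let $r:=\lfloor n/2\rfloor+1$, let $V:=\one^\perp\subseteq\RR^r$, and let $a_p\in V$ be the projection of $\one_p$. For $p,q\in[r]$, let $A_{pq}:=vv^T$ with $v=(a_p,a_q)\in V\oplus V$. If $n$ is odd, append a diagonal entry $1/r$. Then $\Tr(A_{pq})=n/r$ and $\frac1r\sum_{p,q}A_{pq}=I$. So $z^*=r$ for both types.

View an $\epsilon$-optimal dual solution as an $r\times r$ matrix $Y$. Put $\rho_p:=\sigma(\sum_qY_{pq}-1)$ and $\rho'_q:=\sigma(\sum_pY_{pq}-1)$. Evaluating the slack matrix at $(x,\pm x')$ gives
\begin{equation}\label{bip}
2|x^TYx'|\le\sum_p\rho_px_p^2+\sum_q\rho'_q(x'_q)^2\qquad\text{for all }x,x'\in V.
\end{equation}
In particular $\rho_p+\rho_{p'}\ge0$ for $p\ne p'$. Also $\sum_p\rho_p\le\epsilon r$. So at most one $\rho_p$ is negative, and its absolute value is at most $\epsilon r/(r-2)$. Hence $\sum_p|\rho_p|\le2\epsilon r$, and the same holds for $\rho'$.

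Delete the rows with $|\rho_p|>16\epsilon$ and the columns with $|\rho'_q|>16\epsilon$. There are at most $r/8$ of each. The entries of the remaining matrix $Y'$ add up to at least $(1-\epsilon)r-2(r/8+2\epsilon r)\ge r/2$. Its row and column sums are at most $2$, so $\|Y'\|\le2$. Let $\Pi$ and $\Pi'$ project onto the complements of the all-ones vectors on its two sides. By \eqref{bip}, $\|\Pi Y'\Pi'\|\le16\epsilon$. As $I-\Pi$ and $I-\Pi'$ have rank one, $\|Y'\|_F^2\le256\epsilon^2r+8$. By the Cauchy--Schwarz inequality, $Y'$ has at least $(r/2)^2/(256\epsilon^2r+8)$ non-zero entries.
\end{proof}

\subsection{Randomized Algorithms with an Exact Oracle}

\paragraph{High-level Idea of the Construction.}
A $k\times k$ matrix with unit diagonal and random off-diagonal entries of a small enough order $k^{-1/2}$ is usually positive semidefinite. We hide a separate binary search in each of these entries. The one-dimensional functions are of the kind used by Nemirovski and Yudin \cite{NY83}, and we count revealed bits in the manner of Braun, Guzm\'an and Pokutta \cite{BGP17}.

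\medskip
Let $c_1\in(0,1]$ be a small constant, and put
\[
k:=\min\Big\{n,\Big\lfloor\Big(\frac{c_1}{1600\epsilon}\Big)^2\Big\rfloor\Big\},\qquad\alpha:=\frac{c_1}{\sqrt k},\qquad M:=\Big\lfloor\log_{16}\frac\alpha{100\epsilon}\Big\rfloor\ge1.
\]
We take $\epsilon_0$ small enough that $k\ge2$ for $\epsilon\le\epsilon_0$. Split $[n]$ into blocks of sizes between $k$ and $2k-1$. An {\it edge} is a pair of distinct indices in one block. The number of edges is $E\ge n(k-1)/2$. Considering the cases $k<n$ and $k=n$ shows that $EM=\Omega(Q(n,\epsilon))$.

Each edge $e=\{p,q\}$ receives an independent uniform string $s\in\{\pm1\}^M$. For this string define $a_0:=0$ and, for $i\in[M]$,
\[
a_i:=\alpha\sum_{l\le i}s_l4^{-l},\qquad r_i:=\alpha\sum_{i<l\le M}4^{-l},\qquad g_i(u):=4^{-i}(|u-a_i|-r_i).
\]
Put $f_e:=\max_ig_i$. Then $f_e(a_M)=0$ and $f_e(u)\ge4^{-M}|u-a_M|$.

For $X\succeq0$, let $d_e:=(X_{pp}+X_{qq})/2$ and $u_e:=X_{pq}/d_e\in[-1,1]$, with $u_e:=0$ if $d_e=0$. Each $g_i$ is the maximum of two affine functions $\ell$. For each of them we include the constraint matrix $A$ given by
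\[
A\bullet X=d_e\big(1+\sigma\ell(u_e)\big).
\]
The right side is linear in $X$. Since $|\ell|\le\frac13$ on $[-1,1]$, we have $A\succeq0$. Take $C:=I$. Then $X\succeq0$ is feasible exactly when
\begin{equation}\label{edge}
\sigma(1-d_e)\ge d_ef_e(u_e)\qquad\text{for all edges }e.
\end{equation}

\begin{claim}\label{bits}
An exact oracle can be simulated by revealing each string from left to right, so that each call reveals at most two signs in expectation.
\end{claim}
\begin{proof}
Suppose that $s_i(u-a_{i-1})\le0$, and let $x:=|u-a_{i-1}|$. Then
\[
g_i(u)=4^{-i}(x+\alpha4^{-i}-r_i)\ge4^{-i}\big(x+\tfrac23\alpha4^{-i}\big).
\]
Let $g'_j$ be the functions of any string with the same first $i-1$ signs. We have $g'_i(u)\le g_i(u)$. For $j>i$ we have $g_j'(u)\le4^{-i-1}(x+\frac43\alpha4^{-i})\le g_i(u)$.

The oracle must maximize the score $d_e(\sigma+\ell(u_e))$ at the query. Let $U_e$ be the largest score that a constraint of $e$ can have, over all completions of the revealed prefix. Take the first edge with the largest $U_e$. If a constraint determined by its prefix has score $U_e$, return that constraint; it is an exact answer whatever the hidden signs are. Otherwise reveal the next sign of $e$ and repeat. By the previous paragraph, each revealed sign ends the call with conditional probability at least $\frac12$.
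\end{proof}

Call a block {\it good} if the matrix with unit diagonal, and with the entry $a_M$ of each edge in the position of that edge, is positive semidefinite. By Fact~\ref{f:norm} and Markov's inequality, we can fix $c_1$ so that each block is bad with probability at most $\frac1{320}$. Then, with probability at least $\frac{19}{20}$, at most $E/16$ edges lie in bad blocks.

\begin{claim}\label{decode}
Suppose that at most $E/16$ edges lie in bad blocks and that $X$ is $\epsilon$-optimal. Then, for at least $7E/8$ edges $e$, the string of $e$ is the one whose value $a_M$ is nearest to $u_e$.
\end{claim}
\begin{proof}
The instance splits over the blocks. Let $z_b^*$ be the optimum of a block $b$ of size $k_b$, and let $X_b$ be the corresponding submatrix. Then $z^*=\sum_bz_b^*$, and the deficits $\sigma(z^*_b-\Tr X_b)$ are nonnegative with sum at most $\epsilon z^*$. By \eqref{edge},
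\[
\sum_{e\subseteq b}\sigma(1-d_e)=\frac{k_b-1}2\,\sigma(k_b-\Tr X_b)
\]
is a sum of nonnegative terms for every feasible solution. This shows that $z_b^*=k_b$ for good blocks, and that $z^*\le n$ for type I. For type II, $\frac32I$ is feasible, so $z^*\le\frac32n$.

It follows that the sum of $\sigma(1-d_e)$ over the edges in good blocks is at most $\frac32\epsilon n(k-1)\le3\epsilon E$. All but $E/16$ of these edges thus have $\sigma(1-d_e)\le48\epsilon$. For such an edge $d_e\ge\frac12$, and \eqref{edge} gives $|u_e-a_M|\le96\epsilon4^M<\alpha4^{-M}$. The values $a_M$ of distinct strings are at least $2\alpha4^{-M}$ apart.
\end{proof}

\begin{theorem}\label{thm:rand}
Let $\epsilon\le\epsilon_0$. For either type, a randomized algorithm with an exact oracle that finds an $\epsilon$-optimal primal solution with probability at least $\frac23$ on every instance with $C=I$ makes $\Omega(Q(n,\epsilon))$ calls in the worst case.
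\end{theorem}
\begin{proof}
Suppose that it makes at most $EM/80$ calls. By Claim~\ref{bits}, at most $E/40$ strings are fully revealed in expectation. The hidden signs remain uniform, so the rule in Claim~\ref{decode} guesses any other string with probability at most $\frac12$. The expected number of correct guesses is therefore at most $\frac{41}{80}E$. By Markov's inequality, the algorithm succeeds with probability at most $\frac{41}{80}\cdot\frac87+\frac1{20}<\frac23$.
\end{proof}

\subsection{The Iterated Logarithm for Type I}

\paragraph{High-level Idea of the Construction.}
We take $C=cc^T$ and constraints $vv^T$, which an adversary chooses as the queries arrive. The adversary keeps a vector $x$ with $c^Tx=1$ that is almost orthogonal to every $v$, so that $z^*$ is large. It can nevertheless refute each query with a multiple of a vector $p\pm c$, and adjust $x$ afterwards.

A pool of $\Omega(n)$ vectors $p$ lasts for one phase. The next pool must consist of much longer vectors, and these must not have been better answers to earlier queries. To leave room for them, the adversary also answers with signed sums of earlier vectors, arranged in levels. A phase uses up at most two levels on average, and each level costs one exponentiation.

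\subsubsection{The Adversary}

Let $n$ be sufficiently large and let $1/\log^*n\le\eta\le1$. Put
\[
L:=\Big\lfloor\frac{\log^*n}5\Big\rfloor,\quad k:=\Big\lfloor\frac n{20}\Big\rfloor,\quad N:=n+Lk\le Ln,\quad\theta:=\frac\eta{12},\quad b_{2L}:=2^L,\quad b_{j-1}:=2^{10b_j}.
\]
Then $1/\theta=O(L)$. Also $b_0<n$, because $\log^*b_0\le4L+\log^*(2^L)<5L$.

The {\it $j$-epoch} of a time $t\in[N]$ is $e_j(t):=\lceil tb_j/N\rceil\in[b_j]$. Each $j$-epoch contains at most $2N/b_j$ times. Since $b_j$ divides $b_{j-1}$,
\begin{equation}\label{refine}
e_i(t)-e_i(s)\ge e_j(t)-e_j(s)\qquad\text{for }i\le j\text{ and }s\le t.
\end{equation}

We build vectors $v_1,\ldots,v_N$, each with a {\it level} in $\{0,\ldots,2L\}$, and set $A_t:=v_tv_t^T$. Let $c:=\one_1$. For $t\le n$, the vector $v_t:=b_0^{-3}\one_t$ has level $0$; thus (A) holds. The queries are numbered $Y_{n+1},\ldots,Y_N$, and we write $|v|_t:=(v^TY_tv)^{1/2}$. They are divided into $L$ phases of $k$ queries each.

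At the start of a phase we choose its {\it base} $j$. This is the least level above the previous base (initially $0$) that holds at most $k$ vectors. Each skipped level holds more than $k$ vectors, so fewer than $L$ levels are ever skipped, and $j<2L$. We also choose a {\it pool} of $k$ vectors $p\ne\pm c$, each satisfying
\begin{equation}\label{pool}
4^{b_j}|p|_s\le H_s/2\quad\text{for every query time $s$ of an earlier phase,}\qquad\text{where }H_s:=|v_s|_s.
\end{equation}
Claim~\ref{phase} constructs the pool. The {\it candidates} at a time $t$ of this phase are the following.
\begin{itemize}
\item Level $j$: the vectors $4^{b_j}2^{-e_j(t)}(p\pm c)$, for $p$ in the current pool.
\item Level $i$, for $j<i\le2L$: the vectors $\theta2^{-e_i(t)}\sum_{r\in J}\pm v_r$. Here the signs are arbitrary, and $J$ is any set of times $r<t$, at most one from each $(i-1)$-epoch, whose vectors have level less than $i$.
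\end{itemize}
We let $v_t$ be a non-zero candidate that maximizes $|\cdot|_t$, and give it the level of that candidate. If this level is $j$, its vector $p$ leaves the pool. The oracle returns an index $r\le t$ that maximizes $|v_r|_t$.

The pool is non-empty at each query, and $\max_\pm|p\pm c|_t\ge|c|_t$. Therefore
\begin{equation}\label{refute}
H_t\ge2^{b_j}|c|_t\qquad\text{at each time $t$ of a phase with base }j.
\end{equation}

\subsubsection{Consistency of the Answers}

The next two claims hold for as long as pools satisfying \eqref{pool} have been supplied.

\begin{claim}\label{decay}
If $n<s\le t$ and $v_t$ has level $i$, then $|v_t|_s\le(1+\eta/3)\,2^{e_i(s)-e_i(t)}H_s$.
\end{claim}
\begin{proof}
We use induction on $t$. Suppose first that $i$ is the base at time $t$. If $s$ is in the same phase, then $2^{e_i(t)-e_i(s)}v_t$ was a candidate at time $s$, and the bound follows. If $s$ is in an earlier phase, then \eqref{refute} gives $4^{b_i}|c|_s\le H_s/2$. Together with \eqref{pool}, this gives $|v_t|_s\le2^{-e_i(t)}H_s$.

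Otherwise $v_t$ is a signed sum. Its terms with $r<s$ add up to $2^{e_i(s)-e_i(t)}$ times a candidate at time $s$. For a term with $r\ge s$, the induction hypothesis and \eqref{refine} give
\begin{equation}\label{future}
|v_r|_s\le2\cdot2^{e_{i-1}(s)-e_{i-1}(r)}H_s.
\end{equation}
There is at most one such term in each $(i-1)$-epoch. Together they contribute at most $4\theta2^{-e_i(t)}H_s$, and $4\theta=\eta/3$.
\end{proof}

Since $(1+\eta/3)^2\le1+\eta$, every answer is $\eta$-approximate for the final instance.

\begin{claim}\label{room}
Consider the start of a phase with base $j$, and let $R$ index the existing vectors of level less than $j$. For every earlier query time $s$,
\[
\sum_{r\in R}|v_r|_s^2\le\frac{2N}{b_{j-1}}\big(4^{b_j}\theta^{-2}+6\big)H_s^2.
\]
\end{claim}
\begin{proof}
From each $(j-1)$-epoch pick the $r\in R$ with $r<s$ and the largest $|v_r|_s$, if there is one. Level $j$ was above the base at time $s$. So each signed sum of the picked vectors, multiplied by $\theta2^{-e_j(s)}$, was a candidate. Averaging over the signs shows that the picked values $|v_r|_s^2$ add up to at most $4^{b_j}\theta^{-2}H_s^2$.

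For $r\in R$ with $r\ge s$, inequality \eqref{future} holds with $i=j$. So the largest such values $|v_r|_s^2$, one from each $(j-1)$-epoch, add up to at most $6H_s^2$. Multiplying by the length of an epoch proves the claim.
\end{proof}

\subsubsection{Number of Phases}

Call $x$ a {\it $j$-witness} if $c^Tx=1$ and $|v_r^Tx|\le b_j^{-3}$ for all existing vectors of level at most $j$. Suppose that $j$ is the latest base. Then a vector of level $i>j$ is a combination of at most $b_{i-1}$ vectors of lower level, with coefficients in $[-1,1]$. Hence a $j$-witness satisfies
\begin{equation}\label{all}
|v_r^Tx|\le b_j^{-3}\prod_{l\ge j}b_l\le1/b_j\qquad\text{for all existing vectors }v_r.
\end{equation}
Before the first phase, $\one_1$ is a $0$-witness.

\begin{claim}\label{phase}
Suppose that a $j_0$-witness $x$ exists at the start of a phase, where $j_0$ is the previous base. Let $j$ be the new base. Then there is a pool satisfying \eqref{pool} such that, whatever the queries are, a $j$-witness exists at the end of the phase.
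\end{claim}
\begin{proof}
Let $V$ be the matrix with rows $v_r^T$, for $r$ in the set $R$ of Claim~\ref{room}. It is injective, because $R$ contains level $0$. Let $\mathcal E\subseteq\RR^n$ be the subspace orthogonal to $c$, to $V^TVx$, and to the at most $k$ existing vectors of level $j$. Give $\mathcal E$ the inner product $\langle\Delta,\Delta'\rangle:=(V\Delta)^T(V\Delta')$.

For an earlier query time $s$, the quadratic form $\Delta\mapsto|V^TV\Delta|_s^2$ has trace at most $\Tr(VY_sV^T)=\sum_{r\in R}|v_r|_s^2$ on every subspace of $\mathcal E$. Let $d:=\lceil n/2\rceil$. Apply Lemma~\ref{flat} $d$ times, each time on the orthogonal complement in $\mathcal E$ of the vectors found so far. This complement has dimension at least $n-k-2-d\ge n/4$. We obtain orthonormal $\Delta_1,\ldots,\Delta_d\in\mathcal E$ such that, by Claim~\ref{room},
\[
|V^TV\Delta_i|_s^2\le\frac{6400N}{n^2}\sum_{r\in R}|v_r|_s^2\le O(L^4)\,2^{-8b_j}H_s^2\qquad\text{for all $i$ and all earlier }s.
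\]
Put $p_i:=2^{b_j}V^TV\Delta_i$. Then $16^{b_j}|p_i|_s^2\le O(L^4)4^{-b_j}H_s^2\le H_s^2/4$, which is \eqref{pool}. Also $p_i^Tx=0$, so $p_i\ne\pm c$.

The vectors $a_r:=(v_r^T\Delta_i)_{i\in[d]}$ satisfy $\sum_{r\in R}a_ra_r^T=I$. By Lemma~\ref{shatter}, there is a set $J\subseteq[d]$ of size $k$ such that every sign pattern on $J$ extends to some $u\in\RR^d$ with $|a_r^Tu|\le40L$ for all $r\in R$. The pool is $\{p_i:i\in J\}$.

During the phase, each $p_i$ is used at most once, in a multiple of $p_i+\xi_ic$ with $\xi_i=\pm1$. At the end, take an extension $u$ with $u_i=-\xi_i$ for the used indices, and set
\[
x':=x+2^{-b_j}\sum_{i\in[d]}u_i\Delta_i.
\]
Then $c^Tx'=1$ and $p_i^Tx'=u_i$. So $x'$ is orthogonal to the new vectors of level $j$. The old vectors of level $j$ have the same inner product with $x'$ as with $x$. For $r\in R$, the inner product changes by $2^{-b_j}a_r^Tu$. The phase creates no vector of level less than $j$. By \eqref{all}, every vector of level at most $j$ thus has $|v_r^Tx'|\le1/b_{j_0}+40L2^{-b_j}\le b_j^{-3}$.
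\end{proof}

\begin{theorem}\label{thm:star}
Let $1/\log^*n\le\eta\le1$. Suppose that a deterministic algorithm for type I returns a feasible $X$ with $C\bullet X\ge z^*/2$, for every instance and every $\eta$-approximate oracle. Then it makes $\Omega(n\log^*n)$ calls in the worst case. This holds even if $C=I$ and all $A_i$ have rank one.
\end{theorem}
\begin{proof}
By Claim~\ref{phase} and induction, the adversary completes all $L$ phases and ends with a $j$-witness $x$ for the last base $j$. By \eqref{all}, $b_j^2xx^T$ is feasible, so $z^*\ge4^L$.

Suppose that the algorithm stops after fewer than $Lk$ calls. Submit its output $X$ as all the remaining queries. If $X$ is feasible, then \eqref{refute} gives $c^TXc\le H_N^2=A_N\bullet X\le1$, a contradiction.

For the last assertion, use $C:=cc^T+b_0^{-6}I/n\succ0$ instead. The constraints of level $0$ show that this adds at most $1$ to the value of any feasible $X$. A congruence, fixed in advance, turns this $C$ into $I$.
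\end{proof}

If $c_0\epsilon<1/\log^*n$, then $n\log^*n=O(Q(n,\epsilon))$, and Theorem~\ref{thm:rand} already gives the lower bound for type I. Otherwise Theorem~\ref{thm:star} applies with $\eta=c_0\epsilon$. The upper bounds follow by running Algorithm~\ref{mainalg} or Algorithm~\ref{cog} with accuracy $c_0\epsilon$, for a small constant $c_0$. This completes the proof of Theorem~\ref{main}.

\section{Applications}\label{app}

\subsection{Robust Packing SDPs}

In the robust version of type I studied in \cite{EM18}, the $i$th constraint must hold for every matrix in an uncertainty set $\mathcal A_i\subseteq\SS^n_+$. Suppose that these sets are compact and that finitely many of their members have a positive definite sum. Then $\Lambda$ is finite, and the proof of Theorem~\ref{thm:low} applies unchanged to the family $\bigcup_i\mathcal A_i$, with finitely supported dual solutions. We obtain an $O(\epsilon)$-optimal pair in time $O\big((n\log^*n+n/\epsilon^2)(n^\omega+\cT)\big)$, where $\cT$ is the time for linear optimization over this family. The bound in \cite{EM18} is $\tilde O\big((n^{\omega+1}\epsilon^{-2.5}+n\cT\epsilon^{-2})\log\psi\big)$.

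\subsection{Rounding of Symmetric Polytopes}

Let $K:=\operatorname{conv}\{\pm v_1,\ldots,\pm v_m\}\subseteq\RR^n$ be full-dimensional, and suppose that we can maximize positive semidefinite quadratic forms over the $v_i$ within a factor $\frac32$. Then $O(n\log^*n)$ such maximizations give an ellipsoid $\mathcal E$ with $\frac1{2\sqrt n}\mathcal E\subseteq K\subseteq\mathcal E$.

To see this, put $A_i:=v_iv_i^T$, take $w$ from Lemma~\ref{lem:round}, and run $\textsc{Center}(w,1,\frac12)$ for type I with $C=0$. The proofs of Claims~\ref{step} and~\ref{feas} remain valid. By \eqref{scale}, $\Phi_1^*-\Phi_1(w)\le12n$, so the run takes $O(n)$ iterations. It ends with $\hat X=\frac49F(y)^{-1}$ feasible and $\one^Ty\le\frac32n$. Thus $\mathcal E:=\{v:v^T\hat Xv\le1\}$ contains $K$. Moreover $x^T\hat X^{-1}x\le\frac{27}8n\max_i(v_i^Tx)^2$ for all $x$, which gives the other inclusion.

\appendix

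\section{Tools from Convexity and Probability}\label{tools}

Below, $G$ denotes a standard Gaussian element of the Euclidean space in question.

\begin{fact}[Royen \cite{R14}]\label{f:gci}
If $K_1,\ldots,K_N$ are closed convex sets, symmetric about the origin, then $\Pr(G\in\bigcap_sK_s)\ge\prod_s\Pr(G\in K_s)$.
\end{fact}

\begin{fact}[Gr\"unbaum \cite{G60}]\label{f:gru}
A half-space whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.
\end{fact}

\begin{fact}[Urysohn; see \cite{AGM15}]\label{f:ury}
A convex body $K\subseteq\RR^D$ satisfies $\vol(K)^{1/D}=O\big(\frac1D\EE\max_{x\in K}\langle x,G\rangle\big)$.
\end{fact}

\begin{fact}[see \cite{V18}]\label{f:norm}
In $\SS^n$ we have $\EE\|G\|\le2\sqrt n$. If the entries of $Z\in\SS^k$ on and above the diagonal are independent, centered and in $[-1,1]$, then $\EE\|Z\|=O(\sqrt k)$.
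\end{fact}

\begin{fact}[Sauer--Shelah; see \cite{V18}]\label{f:ss}
If $\mathcal F\subseteq\{\pm1\}^d$ has more than $\sum_{i<k}\binom di$ elements, then its restriction to some set of $k$ coordinates contains all $2^k$ sign patterns.
\end{fact}

The last two lemmas use familiar arguments from discrepancy theory, in the style of Giannopoulos \cite{G97} and Spencer \cite{S85}, respectively.

\begin{lemma}\label{flat}
Let at most $N$ positive semidefinite quadratic forms $q_s$ be given on a Euclidean space of dimension $d\le N$. Then some unit vector $x$ satisfies $q_s(x)\le400Nd^{-2}\Tr(q_s)$ for all $s$.
\end{lemma}
\begin{proof}
Let $\lambda:=100N/d$. By Markov's inequality, $q_s(G)\le\lambda\Tr(q_s)$ with probability at least $1-1/\lambda\ge e^{-2/\lambda}$. By Fact~\ref{f:gci}, all these events hold together with probability at least $e^{-d/50}$. The Chernoff bound gives $\Pr(\|G\|^2\le d/4)\le(e^{3/4}/4)^{d/2}<e^{-d/50}$. So some outcome satisfies all the events and has $\|G\|^2>d/4$. Normalize it.
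\end{proof}

\begin{lemma}\label{shatter}
Let at most $N$ vectors $a_r\in\RR^d$ satisfy $\sum_ra_ra_r^T=I$. Then there is a set $J\subseteq[d]$ of size $\lfloor d/10\rfloor$ such that every sign pattern on $J$ extends to some $u\in\RR^d$ with $|a_r^Tu|\le20N/d$ for all $r$.
\end{lemma}
\begin{proof}
Let $\lambda:=20N/d\ge20$. For $\xi\in\{\pm1\}^d$, let $z_r$ be an integer nearest to $a_r^T\xi/\lambda$. Then $\|z\|_1\le\|z\|_2^2\le4d/\lambda^2$. The number of integer vectors with this property is at most
\[
\lambda^{4d/\lambda^2}\sum_{z\in\mathbb Z^N}\lambda^{-\|z\|_1}=\lambda^{4d/\lambda^2}\Big(\frac{\lambda+1}{\lambda-1}\Big)^N\le e^{0.03d+0.15d}<2^{d/2}.
\]
So some family of at least $2^{d/2}$ sign vectors shares one $z$. Since $\sum_{i\le d/10}\binom di\le2^{0.47d}$, Fact~\ref{f:ss} gives a set $J$ of the required size on which this family shows all patterns. Given a pattern, take members $\xi$ and $\xi'$ that restrict to the pattern and to its negative. Put $u:=(\xi-\xi')/2$.
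\end{proof}

\end{document}
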